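\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem*{tm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ques}[tm]{Question}
\swapnumbers
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\es}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\sub}{\subseteq}
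\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\conc}{\,\widehat{\ }\,}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\In}{\mathrm{ind}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\cHull}{\mathrm{cHull}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Coll}{\mathrm{Col}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\pvec}{\vec{p}}
\newcommand{\udash}{\mathrm{u}\text{-}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}

\title{Iterability for stacks without strategy condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schlutzenberg proved that a premouse is iterable for transfinite stacks of normal trees if it has a normal iteration strategy with inflation condensation. He asked whether the condensation hypothesis can be dropped, at least for countable premice. We drop it, at the price of assuming normal iterability just beyond the next admissible level.

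Let $\Omega>\om$ be regular, let $P$ be a $(0,\Omega+1)$-iterable Mitchell--Steel premouse, and let $R\pins A\pins P$ with $A$ admissible. We prove in $\ZF$ that every countable $m$-sound premouse with a near $m$-embedding into $R$ is $(m,\Omega,\Omega+1)^*$-iterable. Nothing is assumed about the strategy for $P$, and there is no smallness assumption on $P$. It follows that the normal and the stack versions of countable iterability coincide for proper class premice, and for passive premice which model $\ZFC^-$ and have height of uncountable cofinality. The original question remains open for the segments of $P$ which lie in no admissible proper segment.

Keywords: Inner model; mouse; iteration tree; iterability; stack; extender algebra; admissible set.

Mathematics Subject Classification 2020: 03E45, 03E55
\end{abstract}

\section{Introduction}

Suppose we know only that a premouse has some normal iteration strategy. Can it be iterated by stacks of normal trees? The main theorem of Schlutzenberg \cite[Theorem 9.1]{stacks} gives a positive answer when the strategy is coherent enough: if $\Omega>\om$ is regular and the $m$-sound premouse $M$ has an $(m,\Omega+1)$-strategy with \emph{inflation condensation}, then $M$ is $(m,\Omega,\Omega+1)^*$-iterable. Question 1.3 of that paper asks whether the hypothesis on the strategy can be removed, at least for countable $M$. We remove it, assuming in exchange that normal iterability holds one level past the next admissible:

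\begin{tm*}[\ref{tm:main}]
Let $\Omega>\om$ be regular and let $P$ be a $(0,\Omega+1)$-iterable premouse. Let $R\pins A\pins P$ with $A$ admissible. Let $m\leq\om$, and let $M$ be a countable $m$-sound premouse which has a near $m$-embedding into $R$. Then $M$ is $(m,\Omega,\Omega+1)^*$-iterable.
\end{tm*}

The proof is in $\ZF$ and covers $\Omega=\om_1$. Premice have Mitchell--Steel indexing. They need not be tame, and they may have superstrong extenders. The conclusion refers to the game with $\Omega$ rounds of normal trees, in which player II wins outright if some round produces a tree of length $\Omega+1$; see \cite[\S1.1]{stacks}.

The admissible $A$ is often available for free:

\begin{cor*}[\ref{cor:segments}]
Let $P$ be $(0,\Omega+1)$-iterable. Suppose that $P$ is active, or has no largest cardinal, or models $\ZFC^-$. Then every countable proper segment of $P$ is $(\om,\Omega,\Omega+1)^*$-iterable.
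\end{cor*}

For large premice, iterability is often demanded only of the countable hulls. In that setting we get an exact equivalence:

\begin{cor*}[\ref{cor:countable}]
Let $P$ be a passive premouse which has no largest cardinal or models $\ZFC^-$. Suppose that $P$ is a proper class or $\cof(\OR^P)>\om$. Then all countable $\Sigma_1$-elementary substructures of $P$ are $(0,\Omega+1)$-iterable iff they are all $(0,\Omega,\Omega+1)^*$-iterable.
\end{cor*}

The premouse $M$ in the theorem also stays iterable for stacks in $\Omega$-cc generic extensions, and under $\DC$ it has a strategy with strong hull condensation (Corollary \ref{cor:properties}). So strategy condensation appears here as a conclusion. Theorem \ref{tm:uncountable} gives a version for uncountable $R$, in a collapse extension.

We do not try to repair the given strategy. Instead we move $R$ into a mouse which has only one strategy:

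\begin{tm*}[\ref{tm:reflection}]
Let $P$ be countable and $(0,\Omega+1)$-iterable, and let $R\pins A\pins P$ with $A$ admissible. Then $R$ embeds elementarily into a proper segment of a $(0,\Omega+1)$-iterable premouse $S$ in which no cardinal is Woodin via the extender sequence.
\end{tm*}

The $S$ we obtain has a unique normal strategy, so the theorem of \cite{stacks} applies to it. To find $S$, we iterate $\J(A)$ below its least Woodin cardinal to make a real coding $R$ generic. By absoluteness, an embedding of $R$ into a segment of the iterate is definable over the generic extension of the image of $A$. The chain condition of the extender algebra traps its range in a small hull. That hull condenses to a level below the least Woodin cardinal of the iterate.

It remains to see that this level is iterable. This needs an argument, because iterates via an arbitrary normal strategy are not known to be iterable. We end the genericity iteration at the first limit stage where \emph{some} wellfounded branch would end it, whether or not the strategy picks that branch. All earlier branches are then determined by Q-structures, and this gives exactly the instances of inflation condensation that we need.

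Our result is not a full answer to \cite[Question 1.3]{stacks}. It says nothing about $P$ itself, or about segments of $P$ which belong to no admissible proper segment. Nor do we claim that the new strategy extends the given one. The reflection step cannot be applied to the whole of the mouse being iterated: by the Dodd--Jensen lemma, $M_1^\#$ embeds into no proper segment of its own iterates. A positive answer to the next question would settle the countable case.

\begin{ques}
Let $M$ be countable and $(m,\Omega+1)$-iterable. Is there a $(0,\Omega+1)$-iterable $S$, Woodin-free in the sense of Definition \ref{dfn:free}, such that $M$ has a near $m$-embedding into a segment of an iterate of $S$ by a tree of length ${<\Omega}$?
\end{ques}

The reduction of stacks to normal trees was developed by Schlutzenberg \cite{stacks}, and for finite stacks also by Steel \cite{pairs} and Jensen; see \cite[\S1]{stacks} for the history. The sequels \cite{fullnorm} and \cite{kappaplus} obtain full normalization, the second at the level of $\kappa^+$-supercompactness. Both still assume a condensation property of the strategy. Without such an assumption, \cite{stacks} handles length $\om$ stacks of finite trees (Theorem 9.6) and sound mice projecting to $\om$ (Corollary 9.4). The latter already covers the segments of $P$ below $\om_1^P$. In \cite{inheriting} and \cite{fsfni}, Schlutzenberg derives the standard fine structure from normal iterability directly, and \cite{fsfni} again lists the problem for stacks as open.

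Besides \cite{stacks}, we use the branch uniqueness argument of Martin and Steel \cite{trees}, Woodin's extender algebra, and the condensation theorem of \cite{inheriting}. Our stopping rule is a variant of the distinction between short and maximal trees, as in \cite{hod}. Genericity iterations of admissible mice have been used before, for example in \cite{weasels}.

In \S\ref{sec:free} we prove that mice without Woodin cardinals have unique strategies. This is folklore, but we need it for non-tame mice and for a particular form of Woodinness. In \S\ref{sec:low} we show that certain iterates below the least Woodin cardinal are iterable, whichever strategy produced them. The reflection theorem is proved in \S\ref{sec:reflection}, and the results on stacks in \S\ref{sec:stacks}.

\subsection{Terminology}

We work in $\ZF$. Throughout, $\Omega$ is a regular uncountable cardinal. \emph{Premouse} means Mitchell--Steel indexed premouse, with the fine structure and notation of \cite[\S1.1]{stacks}. Thus $\In(E)$ is the index of $E$, $\nu(E)$ is its natural length, and $P^\pv$ is $P$ without its active extender. For sound $A$, $\J(A)$ is the premouse of height $\OR^A+\om$ extending $A$. A premouse is \emph{admissible} iff it is passive and its universe is an admissible set. $\ZFC^-$ is taken in the language of premice.

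For a tree $\Tt$ of limit length, $M(\Tt)$ is the common part model, of height $\delta(\Tt)$. An ordinal $\delta\leq\OR^Q$ is a \emph{strong cutpoint} of $Q$ iff no $E\in\es_+^Q$ has $\crit(E)\leq\delta\leq\In(E)$. In that case $Q$ is \emph{iterable above $\delta$} iff it is $(\Omega+1)$-iterable for maximal trees whose extenders are all indexed above $\delta$.

We use the following without comment. By the copying construction, normal iterability and iterability for stacks both pass to initial segments and lower degrees, and both pull back along near $m$-embeddings. A near $\om$-embedding is an elementary embedding. Comparisons and genericity iterations of objects of cardinality ${<\Omega}$ end before stage $\Omega$; the usual proof works in $L[Z]$, where $Z\sub\OR$ codes the process. Comparison is by least disagreement, adjusted for superstrong extenders as in the proof of \cite[Theorem 4.47]{stacks}.

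\section{Mice without Woodin cardinals}\label{sec:free}

We use a form of Woodinness which refers only to the extender sequence. It is the form that the branch uniqueness argument produces, and also the form that the extender algebra requires. So we never have to compare it with the usual definition.

\begin{dfn}\label{dfn:woodin}
Let $K$ be a passive premouse with no largest cardinal, let $\delta=\OR^K$ and let $h:\delta\to\delta$. Let $E\in\es^K$, $\kappa=\crit(E)$ and $\nu=\nu(E)$. Then $E$ \textbf{reflects} $h$ iff $\nu$ is a $K$-cardinal, $\kappa$ and $\nu$ are closed under $h$, $h\rest\kappa\in K$, and
\[ i_E(h\rest\kappa)\rest\nu=h\rest\nu.\]
Let $P$ be a premouse and $\om<\delta<\OR^P$. Then $\delta$ is \textbf{$\es$-Woodin} in $P$ iff $\delta$ is a limit cardinal of $P$ and every $h:\delta\to\delta$ in $P$ is reflected by some $E\in\es^{P|\delta}$.
\end{dfn}

\begin{rem}\label{rem:basic}
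An $\es$-Woodin cardinal of $P$ is clearly regular in $P$. By acceptability, if $\rho$ is a $P$-cardinal then $P$ and $P|\rho$ have the same $\es$-Woodin cardinals below $\rho$.

Let $P$ be passive and $j:P\to N$ be $\Sigma_1$-elementary. The assertion that $\delta$ is $\es$-Woodin is $\Pi_1$ in the parameter $P|\delta$, so $j$ preserves it and its negation. If $P$ has no $\es$-Woodin below the $P$-cardinal $\rho$, then $N$ has none below $j(\rho)$, since $P|\rho$ and $N|j(\rho)$ are elementarily equivalent. In particular, $j$ sends the least $\es$-Woodin of $P$, if there is one, to the least $\es$-Woodin of $N$.
\end{rem}

The next lemma is the theorem of Martin and Steel \cite{trees}, in the form we need.

\begin{lem}\label{lem:zipper}
Let $\Tt$ be a $0$-maximal tree of limit length, with distinct cofinal wellfounded branches $b,c$. Let $\delta=\delta(\Tt)$ and let $h:\delta\to\delta$ be in $M^\Tt_b\cap M^\Tt_c$. Then some $E\in\es^{M(\Tt)}$ reflects $h$.
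\end{lem}
\begin{proof}
As in the proof of \cite[Theorem 6.10]{outline}, the two branches interlock. That is, there are $\alpha_0<\alpha_1<\ldots$ with the nodes $\alpha_n+1$ alternately in $b$ and in $c$, such that the ordinals $\kappa_n=\crit(E^\Tt_{\alpha_n})$ are cofinal in $\delta$ and
\[ \kappa_n<\kappa_{n+1}<\nu(E^\Tt_{\alpha_n}).\]
We may start above all drops on $b$ and $c$. Let $j_n$ be the iteration map from $M^{*\Tt}_{\alpha_n+1}$ to $M^\Tt_b$ or $M^\Tt_c$, as appropriate. (For type 3 models, extend $j_n$ by the Shift Lemma to the ultrapowers by the active extenders.) Then $\crit(j_n)=\kappa_n$, $\rg(j_n)\sub\rg(j_{n+2})$, and $\rg(j_n)$ is disjoint from $[\kappa_n,\kappa_{n+1})$. Discarding finitely many terms, we may assume $h\in\rg(j_n)$ for all $n$.

If $\xi<\kappa_n$ then $h(\xi)\in\rg(j_\ell)$ for every $\ell\geq n$, so $h(\xi)<\kappa_n$. Thus each $\kappa_n$ is closed under $h$. Hence $j_0(h\rest\kappa_0)=h\rest j_0(\kappa_0)$. Let $F=E^\Tt_{\alpha_0}$. The extenders used after $F$ on its branch have critical points above $\kappa_1$, so
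\[ i_F(h\rest\kappa_0)\rest\kappa_1=h\rest\kappa_1.\]
Let $E$ be the trivial completion of $F\rest\kappa_1$. Since $\kappa_1<\nu(F)$ and $\kappa_1$ is inaccessible in $M(\Tt)$, the initial segment condition gives $E\in\es^{M(\Tt)}$ and $\nu(E)=\kappa_1$. The factor map from the ultrapower by $E$ to the ultrapower by $F$ is the identity on $\kappa_1$. So $E$ reflects $h$.
\end{proof}

\begin{dfn}\label{dfn:Q}
Let $\Tt$ be $0$-maximal of limit length, let $\delta=\delta(\Tt)$, and let $b$ be a cofinal wellfounded branch.
\begin{enumerate}[label=(\roman*)]
\item\label{Q:i} Suppose $\delta<\OR(M^\Tt_b)$ and $\delta$ is not $\es$-Woodin in $M^\Tt_b$. Then $Q(\Tt,b)$ is the least $Q\pins M^\Tt_b$ such that $\delta\leq\OR^Q$ and $\delta$ is not $\es$-Woodin in $\J(Q)$.
\item\label{Q:ii} Suppose \ref{Q:i} does not apply and $b$ drops in model. Then $Q(\Tt,b)=M^\Tt_b$.
\end{enumerate}
Otherwise $Q(\Tt,b)$ is undefined.
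\end{dfn}

Let $Q=Q(\Tt,b)$. In case \ref{Q:i}, $Q$ is sound and $\rho_\om^Q=\delta$. In case \ref{Q:ii}, $Q$ is unsound, but it projects below $\delta$ and is sound above $\delta$. In both cases, if $\delta<\OR^Q$ then $\delta$ is $\es$-Woodin in $Q$.

The following facts come from the proof of the Comparison Lemma; see \cite[\S3.2]{outline}.

\begin{fact}\label{fact:comparison}\
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{c:tails} Suppose two maximal trees have the same last model, and both main branches drop in model. Then, from their last drops in model or degree onward, the two main branches use the same sequence of extenders.
\item\label{c:both} No extender is used on both sides of a comparison.
\item\label{c:lined} Let $Q,Q'$ be premice of cardinality ${<\Omega}$ with $Q|\delta=Q'|\delta$. Suppose each has $\delta$ as a strong cutpoint, projects to or below $\delta$, and is sound and iterable above $\delta$. Then $Q\ins Q'$ or $Q'\ins Q$.
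\end{enumerate}
\end{fact}

\begin{lem}\label{lem:Q}
Let $\Tt$ be a $0$-maximal tree of limit length ${<\Omega}$ on a premouse of cardinality ${<\Omega}$, and let $\delta=\delta(\Tt)$. Suppose $M(\Tt)$ has no $\es$-Woodin cardinal. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{q:cut} If $Q(\Tt,b)$ is defined, then it has $\delta$ as a strong cutpoint.
\item\label{q:it} If $Q(\Tt,b)$ is defined and $\Tt\conc b$ is via a $(0,\Omega+1)$-strategy, then $Q(\Tt,b)$ is iterable above $\delta$.
\item\label{q:unique} There is at most one $b$ such that $Q(\Tt,b)$ is defined and iterable above $\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{q:cut}: Let $Q=Q(\Tt,b)$. No extender is indexed at $\delta$, as $M(\Tt)$ has no largest cardinal. Suppose $E\in\es_+^Q$ and $\kappa=\crit(E)\leq\delta<\In(E)$, and let $U=\Ult(Q|\In(E),E)$. By coherence every subset of $\delta$ in $U$ is in $Q$, so $\delta$ is $\es$-Woodin in $U$. Also $\delta\leq i_E(\kappa)$. So by elementarity, $Q|\In(E)$ has an $\es$-Woodin $\eta\leq\kappa$. If $\kappa=\delta$ then $\delta<i_E(\kappa)$, and we can take $\eta<\kappa$. Either way $\eta<\delta$, so $\eta$ is $\es$-Woodin in $M(\Tt)$, a contradiction.

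Part \ref{q:it}: By part \ref{q:cut}, in a tree on $Q$ above $\delta$ all critical points are greater than $\delta$. Either $Q=M^\Tt_b$, or $Q$ projects to $\delta$. So such a tree can be read as a $0$-maximal continuation of $\Tt\conc b$, and the strategy applies to it.

Part \ref{q:unique}: Suppose $b,c$ both qualify, and write $Q_b,Q_c$ for their Q-structures. By Fact \ref{fact:comparison}\ref{c:lined} we may assume $Q_b\ins Q_c$. If $Q_b\pins Q_c$ then $Q_b$ is sound, so $\delta$ is not $\es$-Woodin in $\J(Q_b)\ins Q_c$, which is impossible. So $Q_b=Q_c$.

Suppose this model is sound. Then both branches fall under Definition \ref{dfn:Q}\ref{Q:i}, so $\J(Q_b)\sub M^\Tt_b\cap M^\Tt_c$. Some $h:\delta\to\delta$ in $\J(Q_b)$ is not reflected, so $b=c$ by Lemma \ref{lem:zipper}. Suppose instead it is unsound. Then $M^\Tt_b=M^\Tt_c$ and both branches drop. By Fact \ref{fact:comparison}\ref{c:tails} they use a common tail of extenders, so again $b=c$.
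\end{proof}

\begin{dfn}\label{dfn:free}
A premouse $S$ is \textbf{Woodin-free} iff $S$ is passive, $\card(S)<\Omega$, $S$ has a largest cardinal, and $S$ has no $\es$-Woodin cardinal.
\end{dfn}

There is no restriction here on the proper segments of $S$.

\begin{lem}\label{lem:unique}
A Woodin-free premouse has at most one $(0,\Omega+1)$-strategy.
\end{lem}
\begin{proof}
Let $S$ be Woodin-free. By Remark \ref{rem:basic}, and since iteration maps of degree $0$ are cofinal, every non-dropping iterate of $S$ has a largest cardinal and no $\es$-Woodin cardinal.

Let $\Sigma,\Gamma$ be $(0,\Omega+1)$-strategies for $S$, and let $\Tt$ be a tree of limit length via both. Let $b=\Sigma(\Tt)$, $c=\Gamma(\Tt)$ and $\delta=\delta(\Tt)$. We show $b=c$. If $\lh(\Tt)=\Omega$, this holds because $b$ and $c$ are club in $\Omega$. So assume $\lh(\Tt)<\Omega$.

\smallskip
\textsc{Case 1.} $M(\Tt)$ has no $\es$-Woodin cardinal.

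If $b$ does not drop, then $M^\Tt_b$ has a largest cardinal, so $\delta<\OR(M^\Tt_b)$, and $\delta$ is not $\es$-Woodin there. Hence $Q(\Tt,b)$ is defined whether or not $b$ drops. So is $Q(\Tt,c)$, and Lemma \ref{lem:Q} gives $b=c$.

\smallskip
\textsc{Case 2.} Some $\eta$ is $\es$-Woodin in $M(\Tt)$.

Compare the phalanxes of $\Tt\conc b$ and $\Tt\conc c$, using $\Sigma$ and $\Gamma$. This gives $0$-maximal trees $\Uu,\Vv$ on $S$, extending $\Tt\conc b$ and $\Tt\conc c$ respectively, such that one last model is a segment of the other. The extenders of $\Tt$ are indexed below $\delta$, and those of the comparison above $\delta$. So $\eta$ is $\es$-Woodin in both last models, and therefore both main branches drop in model. The last models are then unsound, hence equal.

By Fact \ref{fact:comparison}\ref{c:tails}, the two main branches end with the same nonempty sequence of extenders. By Fact \ref{fact:comparison}\ref{c:both}, all of these are indexed below $\delta$. So $\Uu=\Tt\conc b$ and $\Vv=\Tt\conc c$, and $b,c$ have a common tail. Thus $b=c$.
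\end{proof}

We combine this with the main results of \cite{stacks}.

\begin{fact}[{\cite[Lemmas 4.44, 4.45, Theorems 7.3, 9.1]{stacks}}]\label{fact:stacks}
Suppose $S$ has exactly one $(0,\Omega+1)$-strategy. Then that strategy has strong hull condensation, hence inflation condensation. Moreover, $S$ is $(0,\Omega,\Omega+1)^*$-iterable, both in $V$ and in every generic extension by an $\Omega$-cc forcing \textup{(}in the sense of \cite[Definition 7.1]{stacks}\textup{)}.
\end{fact}

\begin{cor}\label{cor:free}
Every $(0,\Omega+1)$-iterable Woodin-free premouse is $(0,\Omega,\Omega+1)^*$-iterable, in $V$ and in every $\Omega$-cc generic extension.\qed
\end{cor}

\section{Iterates below the least Woodin cardinal}\label{sec:low}

In this section $B$ is a passive premouse of cardinality ${<\Omega}$ which has an $\es$-Woodin cardinal, $\delta$ is its least one, and $\Sigma$ is an arbitrary $(0,\Omega+1)$-strategy for $B$. We find a class of trees via $\Sigma$ whose last models are iterable.

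\subsection{Inflation condensation for a single tree}

For Mitchell--Steel premice, the theory of inflation in \cite{stacks} is phrased in terms of $\udash 0$-maximal trees. These differ from $0$-maximal trees only in their treatment of type 3 models. By \cite[Lemmas 2.12, 2.13]{stacks}, the two kinds of iterability are equivalent, and $\Sigma$ corresponds, tree by tree, to a $(\udash 0,\Omega+1)$-strategy $\Sigma^{\mathrm u}$. The correspondence is the identity on trees whose models are all passive.

An inflation $\Yy$ of a tree $\Tt$ comes with a set $C\sub\lh(\Yy)$, a map $f:C\to\lh(\Tt)$, and a coherent system of tree embeddings \cite[Definitions 4.7, 4.29]{stacks}. We need only the following consequences of those definitions; see \cite[Remarks 4.30, 4.34]{stacks}.

Suppose $\Tt$ is nowhere dropping, $d\sub C$ is a cofinal branch of $\Yy$, and $c=f[d]$ has no largest element. Then $c$ is a cofinal branch of $\Tt\rest\sup c$. For $\beta\in c$ let $\gamma_\beta$ be the least $\gamma\in d$ with $f(\gamma)=\beta$. Then:
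\begin{enumerate}[label=(I\arabic*)]
\item\label{I:cof} The $\gamma_\beta$ are cofinal in $d$, and $d$ does not drop.
\item\label{I:maps} There are $\Sigma_1$-elementary maps $\pi_\beta:M^\Tt_\beta\to M^\Yy_{\gamma_\beta}$, for $\beta\in c$, which commute with the iteration maps along $c$ and $d$.
\item\label{I:crit} If $\beta+1\in c$, then $\gamma_{\beta+1}$ is a successor $\zeta+1$, and $\pi_{\beta+1}(\crit(E^\Tt_\beta))=\crit(E^\Yy_\zeta)$.
\end{enumerate}

\begin{dfn}\label{dfn:local}
Let $\Tt$ be via $\Sigma^{\mathrm u}$. Then $\Sigma^{\mathrm u}$ has \textbf{inflation condensation for $\Tt$} iff the following holds. Let $\Yy$ be an inflation of $\Tt$, via $\Sigma^{\mathrm u}$, of limit length $\leq\Omega$, with associated objects $C,f$. Suppose $d=\Sigma^{\mathrm u}(\Yy)\sub C$ and $f[d]$ has no largest element. Then $f[d]=\Sigma^{\mathrm u}(\Tt\rest\sup f[d])$.
\end{dfn}

Inflation condensation is the assertion that this holds for all $\Tt$ via $\Sigma^{\mathrm u}$.

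\begin{fact}[{\cite[\S9.1.1]{stacks}}]\label{fact:two}
Let $\Tt$ be a nowhere dropping tree via $\Sigma^{\mathrm u}$, of successor length ${<\Omega}$. If $\Sigma^{\mathrm u}$ has inflation condensation for $\Tt$, then $M^\Tt_\infty$ is $(0,\Omega+1)$-iterable.
\end{fact}

The witness is the strategy $\Upsilon^{\Sigma^{\mathrm u}}_\Tt$ of \cite[\S9.1.1]{stacks}, converted back to $0$-maximal trees. Full inflation condensation is a standing hypothesis there, so we point out where it is used. The construction fixes $\Tt$ and lifts a tree on $M^\Tt_\infty$ to a sequence of inflations $\Xx^\alpha$ of $\Tt$. Condensation is invoked at successor stages, to see that $\Xx^{\alpha+1}$ is via the strategy. It is invoked again at limit stages, including stage $\Omega$, to see that the chosen branch gives an inflation of $\Tt$ and that the rest of $\Tt$ can be copied. All of these are instances of Definition \ref{dfn:local} for the fixed $\Tt$. The supporting lemmas on tree embeddings and factor trees assume nothing about the strategy. Schlutzenberg uses the same observation for finite $\Tt$ to prove \cite[Theorem 9.6]{stacks}.

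\subsection{Open trees}

\begin{dfn}
A $0$-maximal tree $\Tt$ on $B$ is \textbf{low} iff it is nowhere dropping and, for all $\alpha+1<\lh(\Tt)$, $\nu(E^\Tt_\alpha)$ is an $M^\Tt_\alpha$-cardinal and $\In(E^\Tt_\alpha)<i^\Tt_{0\alpha}(\delta)$.

A low tree $\Tt$ of limit length is \textbf{closable} iff it has a cofinal wellfounded branch $c$ with $i^\Tt_c(\delta)=\delta(\Tt)$. A low tree $\Tt$ is \textbf{open} iff there is no limit $\lambda<\lh(\Tt)$ such that $\Tt\rest\lambda$ is closable.
\end{dfn}

The branch $c$ here need not be chosen by any strategy.

\begin{lem}\label{lem:low}
Let $\Tt$ be low, of limit length. Then $M(\Tt)$ has no $\es$-Woodin cardinal. If $\Tt$ is not closable, then $Q(\Tt,c)$ is defined and $Q(\Tt,c)\pins M^\Tt_c$, for every cofinal wellfounded branch $c$.
\end{lem}
\begin{proof}
Let $\eta<\delta(\Tt)$, and take $\alpha$ with $\eta<\nu=\nu(E^\Tt_\alpha)$. Then $\nu$ is a cardinal of both $M^\Tt_\alpha$ and $M(\Tt)$, and these models agree below $\nu$. The least $\es$-Woodin of $M^\Tt_\alpha$ is $i^\Tt_{0\alpha}(\delta)>\eta$. So by Remark \ref{rem:basic}, $\eta$ is not $\es$-Woodin in $M(\Tt)$.

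Now let $c$ be cofinal and wellfounded. The least $\es$-Woodin of $M^\Tt_c$ is $i^\Tt_c(\delta)$, so $i^\Tt_c(\delta)\geq\delta(\Tt)$ by the previous paragraph. If $\Tt$ is not closable then the inequality is strict, and Definition \ref{dfn:Q}\ref{Q:i} applies.
\end{proof}

\begin{lem}\label{lem:open}
Let $\Tt$ be an open tree via $\Sigma$, of successor length ${<\Omega}$. Then $M^\Tt_\infty$ is $(0,\Omega+1)$-iterable.
\end{lem}
\begin{proof}
All models of $\Tt$ are passive, so $\Tt$ is via $\Sigma^{\mathrm u}$. By Fact \ref{fact:two}, it is enough to check that $\Sigma^{\mathrm u}$ has inflation condensation for $\Tt$. Let $\Yy,C,f,d$ be as in Definition \ref{dfn:local}. Put
\[ c=f[d],\qquad\lambda=\sup c,\qquad\Uu=\Tt\rest\lambda,\qquad\varepsilon=\delta(\Uu).\]
As $\lh(\Tt)$ is a successor, $\lambda<\lh(\Tt)$. So $\Uu$ is not closable. Let $b=[0,\lambda)_\Tt$. We must show $b=c$. By Lemmas \ref{lem:low} and \ref{lem:Q}\ref{q:it}, $Q(\Uu,b)$ is defined and iterable above $\varepsilon$. By Lemma \ref{lem:Q}\ref{q:unique}, it suffices to prove the same for $c$.

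By \ref{I:cof} and the regularity of $\Omega$, we have $\lh(\Yy)<\Omega$. By \ref{I:cof} and \ref{I:maps}, the maps $\pi_\beta$ have a $\Sigma_1$-elementary direct limit
\[\pi:M^\Uu_c\to M^\Yy_d.\]
In particular $M^\Uu_c$ is wellfounded. So by Lemmas \ref{lem:low} and \ref{lem:Q}\ref{q:cut}, $Q=Q(\Uu,c)$ is a proper segment of $M^\Uu_c$, with $\rho_\om^Q=\varepsilon$ and with $\varepsilon$ as a strong cutpoint.

We claim $\pi(\varepsilon)\geq\delta(\Yy)$. Let $\beta+1\in c$ and let $\zeta$ be as in \ref{I:crit}. The iteration map along $c$ from $\beta+1$ fixes $\crit(E^\Tt_\beta)$, and the map along $d$ from $\zeta+1$ fixes $\crit(E^\Yy_\zeta)$. So
\[\crit(E^\Yy_\zeta)=\pi(\crit(E^\Tt_\beta))<\pi(\varepsilon).\]
The nodes $\zeta+1$ are cofinal in $d$, so these critical points are cofinal in $\delta(\Yy)$. This proves the claim.

Since $d$ does not drop, $M^\Yy_d$ is passive. So by \cite[Lemmas 2.12, 2.13]{stacks}, $\Yy\conc d$ corresponds to a $0$-maximal tree $\Yy'\conc d'$ via $\Sigma$, with the same length, last model and iteration map. We have $\delta(\Yy')=\delta(\Yy)$, as each is the supremum of the generators of that map.

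Now $\pi(Q)\pins M^{\Yy'}_{d'}$, and $\pi(Q)$ projects to its strong cutpoint $\pi(\varepsilon)\geq\delta(\Yy')$. So every maximal tree on $\pi(Q)$ above $\pi(\varepsilon)$ can be read as a $0$-maximal continuation of $\Yy'\conc d'$. Hence $\Sigma$ witnesses that $\pi(Q)$ is iterable above $\pi(\varepsilon)$. Pulling back along the elementary map $\pi\rest Q$, we see that $Q$ is iterable above $\varepsilon$.
\end{proof}

\section{Reflection below the least Woodin cardinal}\label{sec:reflection}

This section is devoted to the following theorem.

\begin{tm}\label{tm:reflection}
Let $P$ be a countable $(0,\Omega+1)$-iterable premouse, and let $R\pins A\pins P$ with $A$ admissible. Then there are a $(0,\Omega+1)$-iterable Woodin-free premouse $S$, a segment $\bar R\pins S$, and an elementary embedding $\sigma:R\to\bar R$.
\end{tm}

\subsection{Genericity, admissibility and hulls}

Let $N$ be a passive premouse with least $\es$-Woodin cardinal $\delta$. Let $\BB^N$ be Woodin's extender algebra at $\delta$ with $\om$ generators. As in \cite[Definition 5.3]{stacks}, its axioms are induced by those $E\in\es^{N|\delta}$ for which $\nu(E)$ is an $N$-cardinal. We take the conditions to be formulas. So $\BB^N\sub N|\delta$, and $\BB^N$ and the name $\dot x$ for the generic real are definable over $N|\delta$ without parameters.

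\begin{fact}[{Woodin; see \cite[\S7.2]{outline}}]\label{fact:woodin}
Let $N,\delta$ be as above and let $x\sub\om$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\BB^N$ is $\delta$-cc in $N$. If $x$ satisfies the axioms, then the conditions true of $x$ form an $N$-generic filter $G$, and $\dot x^G=x$.
\item Suppose $\card(N)<\Omega$ and $\Sigma$ is a $(0,\Omega+1)$-strategy for $N$. Iterate via $\Sigma$, always using the least extender which induces an axiom false of $x$. The resulting \emph{$x$-genericity iteration} is low and has successor length ${<\Omega}$, and $x$ satisfies the axioms of its last model.
\end{enumerate}
\end{fact}

No closure of $N$ above $\delta$ is needed here. The arguments about antichains take place in structures $(N|\delta,D)$ with $D\in N$, and these model $\ZFC$ because $\delta$ is inaccessible in $N$. Woodinness is used only for the chain condition, and Definition \ref{dfn:woodin} suffices for that. Given conditions $\langle\varphi_\alpha\rangle_{\alpha<\delta}\in N$, let $h(\alpha)$ be the rank of $\varphi_\alpha$ in the order of constructibility. If $E$ reflects $h$ and $\kappa=\crit(E)$, then $\varphi_\kappa\Rightarrow\bigvee_{\alpha<\kappa}\varphi_\alpha$ follows from an axiom induced by $E$. So the $\varphi_\alpha$ do not form an antichain.

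\begin{fact}[see \cite{mathias}, \cite{barwise}]\label{fact:adm}
Let $A$ be an admissible set with $\om\in A$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{a:force} Let $\BB\in A$ be a forcing, and let $G\sub\BB$ be a filter meeting every dense set definable over $A$ from parameters. Then $A[G]$ is admissible. For each formula, the forcing relation is definable over $A$ and the truth lemma holds.
\item\label{a:rank} A tree $W\in A$ of finite sequences from a wellordered set has no infinite branch iff it has a rank function in $A$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 5.2]{inheriting}; see also \cite[\S1]{fsfni}}]\label{fact:cond}
Let $A$ be $k$-sound and $(k,\om_1+1)$-iterable. Let $H\in A$ be a $(k+1)$-sound premouse such that $\eta=\rho_{k+1}^H$ is an $A$-cardinal and $\eta<\rho_k^H$. Suppose there is a near $k$-embedding $H\to A$ with critical point $\geq\eta$. Then $H\pins A$.
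\end{fact}

\begin{lem}\label{lem:hull}
Let $A$ be passive and sound, and suppose $\J(A)$ is $(0,\Omega+1)$-iterable. Let $\delta<\OR^A$ be a limit cardinal of $\J(A)$, let $\eta<\delta$ be an uncountable successor cardinal of $A$, and let $1\leq k<\om$. Then
\[\cHull^A_{k+1}(\eta\cup\{\pvec_k^{\,A}\})\pins A|\eta^{+A}.\]
\end{lem}
\begin{proof}
Let $H$ be the collapsed hull and $\pi:H\to A$ the uncollapse. Then $H$ is $k$-sound and $\pi$ is a near $k$-embedding. As $\eta$ is $\Sigma_2$-definable from its cardinal predecessor, $\pi\rest(\eta+1)$ is the identity. We have $\eta<\delta\leq\rho_\om^A$, and so $\eta<\rho_k^H$.

Since $\eta<\rho_{k+1}^A$, the theory which determines $H$ is in $A$. Hence $H\in A|\eta^{+A}$. So every bounded subset of $\eta$ definable over $H$ is in $A$, and thus in $A|\eta\sub H$. As $H$ is generated by $\eta\cup\{\pvec_k^{\,H}\}$, it follows that $\rho_{k+1}^H=\eta$ and $p_{k+1}^H=\emptyset$. So $H$ is $(k+1)$-sound, and Fact \ref{fact:cond} applies.
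\end{proof}

\subsection{Proof of Theorem \ref{tm:reflection}}

We may assume $A$ is the least admissible segment of $P$ with $R\pins A$. Let $B=\J(A)\ins P$. Then $B$ is passive, has a largest cardinal, and has a $(0,\Omega+1)$-strategy $\Sigma$. If $B$ has no $\es$-Woodin cardinal, take $S=B$ and $\sigma=\mathrm{id}$. So let $\delta$ be the least $\es$-Woodin of $B$. We have $\delta<\OR^A$. For if $\delta=\OR^A$, then $A|\theta^{+A}$, for large $\theta<\delta$, would be a smaller admissible segment above $R$.

Fix a surjection $e:\om\to R$. Let $x\sub\om$ be the set of G\"odel numbers of the formulas true in $R$ under the assignment $v_n\mapsto e(n)$. Let $\Xx_0$ be the $x$-genericity iteration of $B$ via $\Sigma$. Define $\Xx$ as follows.
\begin{enumerate}[label=(\alph*)]
\item\label{x:open} If $\Xx_0$ is open, let $\Xx=\Xx_0$.
\item\label{x:closed} Otherwise let $\lambda$ be least such that $\Xx_0\rest\lambda$ is closable, let $c$ be a branch witnessing this, and let $\Xx=(\Xx_0\rest\lambda)\conc c$.
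\end{enumerate}
Let $N=M^\Xx_\infty$ and let $i:B\to N$ be the iteration map. Put $A'=i(A)$ and $\delta'=i(\delta)$. Then $N=\J(A')$, the map $i\rest A:A\to A'$ is elementary, and $\delta'$ is the least $\es$-Woodin of $N$. In case \ref{x:closed} we do not know that $N$ is iterable, and we will not need this.

\begin{clm}\label{clm:S}
Let $\eta<\delta'$ be an infinite $N$-cardinal. Then $N|\eta^{+N}$ is Woodin-free and $(0,\Omega+1)$-iterable.
\end{clm}
\begin{proof}
It is Woodin-free by Remark \ref{rem:basic} and since $\lh(\Xx)<\Omega$. In case \ref{x:open}, $N$ is $(0,\Omega+1)$-iterable by Lemma \ref{lem:open}. In case \ref{x:closed}, we have $N|\delta'=M(\Xx\rest\lambda)$, so $N|\eta^{+N}\pins M^\Xx_\alpha$ for some $\alpha<\lambda$. By the choice of $\lambda$, the tree $\Xx\rest(\alpha+1)$ is open and via $\Sigma$. So $M^\Xx_\alpha$ is $(0,\Omega+1)$-iterable, again by Lemma \ref{lem:open}.
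\end{proof}

\begin{clm}
The real $x$ satisfies the axioms of $\BB^N$.
\end{clm}
\begin{proof}
In case \ref{x:open} this is part of Fact \ref{fact:woodin}. In case \ref{x:closed}, let $E\in\es^{N|\delta'}$ with $\nu(E)$ an $N$-cardinal. Take $\alpha<\lambda$ with $\In(E)<\nu(E^\Xx_\alpha)$. The models $M^\Xx_\alpha$ and $N$ agree below $\nu(E^\Xx_\alpha)$, which is a cardinal of both. So $\nu(E)$ is an $M^\Xx_\alpha$-cardinal, and $E$ induces the same axioms in the two models. These are true of $x$, by the minimality of $E^\Xx_\alpha$.
\end{proof}

Let $\BB=\BB^N\in A'$, and let $G\sub\BB$ be the $N$-generic filter determined by $x$. Every subset of $\BB$ definable over $A'$ belongs to $N$, and $A'$ is admissible. So Fact \ref{fact:adm}\ref{a:force} applies, and $A'[G]$ is an admissible set containing $x$.

For $K\pins A'$, let $W_K$ be the tree of attempts to embed $R$ into $K$. That is, $W_K$ consists of the sequences $s\in K^n$, for $n<\om$, such that
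\[ K\models\varphi[s]\iff\ulcorner\varphi\urcorner\in x\]
for every formula $\varphi$ with $\ulcorner\varphi\urcorner<n$ and free variables among $v_0,\ldots,v_{n-1}$. So $\langle y_n\rangle_{n<\om}$ is a branch of $W_K$ iff $e(n)\mapsto y_n$ is an elementary embedding $R\to K$. The tree $W_K$ belongs to $A'[G]$, and is uniformly definable there from $x$ and $K$.

The tree $W_{i(R)}$ has a branch in $V$, given by $i\rest R$. Let $R_0$ be the least $K\pins A'$ such that $W_K$ has a branch. Let $\langle y_n\rangle_{n<\om}$ be the leftmost branch of $W_{R_0}$, with respect to the order of constructibility of $R_0$. This branch need not belong to $A'[G]$, but we can cover it by a small hull.

\begin{clm}\label{clm:cover}
There are $k\geq 1$ and an uncountable successor cardinal $\eta<\delta'$ of $N$ such that
\[\{R_0\}\cup\{y_n\mid n<\om\}\sub\Hull^{A'}_{k+1}(\eta\cup\{\pvec_k^{\,A'}\}).\]
\end{clm}
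\begin{proof}
By Fact \ref{fact:adm}\ref{a:rank}, a node $s\in W_K$ lies on a branch iff the tree of its extensions has no rank function in $A'[G]$. So there is a formula $\psi$ such that, for all $K\pins A'$, $y\in K$ and $n<\om$,
\[ A'[G]\models\psi(x,K,n,y)\iff (K,y)=(R_0,y_n).\]
It says that $W_K$ has no rank function, that $W_{K'}$ has one for every $K'\pins K$, and that $y$ is the last entry of the lexicographically least $s\in W_K$ of length $n+1$ whose tree of extensions has none.

Define a partial function $F$ on $\BB\times\om$ as follows. Let $F(p,n)$ be the least pair $(K,y)$, in the order of constructibility of $A'$, such that $y\in K\pins A'$ and $p$ forces $\psi(\dot x,\check K,\check n,\check y)$ over $A'$. By Remark \ref{rem:basic}, $\delta'$ is the least $\es$-Woodin of $A'$. So $\BB$, $\dot x$ and $F$ are definable over $A'$ without parameters. Fix $k\geq 1$ such that the graph of $F$ is $\Sigma_{k+1}$.

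Let $D_n$ be the set of $p\in\BB$ for which $F(p,n)$ is defined. Each $D_n$ is open, and $\langle D_n\rangle_{n<\om}\in N$. By the truth lemma, $G\cap D_n\neq\emptyset$, and
\begin{equation}\label{eqn:F}
F(p,n)=(R_0,y_n)\quad\text{for all }p\in G\cap D_n.
\end{equation}
By recursion along the order of constructibility of $N|\delta'$, choose antichains $Z_n\sub D_n$ which are maximal in $D_n$. Then $\langle Z_n\rangle_{n<\om}\in N$. In $N$, $\BB$ is $\delta'$-cc and $\delta'$ is a regular limit cardinal. So there is an uncountable successor cardinal $\eta<\delta'$ of $N$ with $\bigcup_{n<\om}Z_n\sub N|\eta$.

Since $G$ is $N$-generic and meets $D_n$, it meets $Z_n$. The hull in the claim includes $N|\eta$ and is closed under $F$. So the claim follows from (\ref{eqn:F}).
\end{proof}

Fix $k,\eta$ as in Claim \ref{clm:cover}, and let $\pi:H\to A'$ be the uncollapse of that hull. For fixed $k$, the conclusion of Lemma \ref{lem:hull} is a first order statement about $\eta$ in $A$. It says that some segment $H$ of $A|\eta^{+A}$ is generated by $\eta\cup\{\pvec_k^{\,H}\}$, and has the same $\mathrm{r}\Sigma_{k+1}$ theory in these parameters as $A$ has in $\eta\cup\{\pvec_k^{\,A}\}$. This holds in $A$ for every uncountable successor cardinal below $\delta$. As $i\rest A$ is elementary, it holds in $A'$ for every uncountable successor cardinal below $\delta'$. Therefore
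\[ H\pins S,\quad\text{where } S=A'|\eta^{+A'}=N|\eta^{+N}.\]
By Claim \ref{clm:S}, $S$ is Woodin-free and $(0,\Omega+1)$-iterable.

Let $\bar R=\pi^{-1}(R_0)$. Then $\bar R\pins H\pins S$, and $\pi\rest\bar R:\bar R\to R_0$ is elementary. Define $\sigma:R\to\bar R$ by $\sigma(e(n))=\pi^{-1}(y_n)$. Since $\pi\circ\sigma:R\to R_0$ is elementary, so is $\sigma$. This proves Theorem \ref{tm:reflection}.\qed

\section{Iterability for stacks}\label{sec:stacks}

\subsection{The main theorem}

\begin{tm}\label{tm:main}
Let $P$ be a $(0,\Omega+1)$-iterable premouse, and let $R\pins A\pins P$ with $A$ admissible. Let $m\leq\om$, let $M$ be a countable $m$-sound premouse, and let $\pi:M\to R$ be a near $m$-embedding. Then $M$ is $(m,\Omega,\Omega+1)^*$-iterable.
\end{tm}
\begin{proof}
We may assume $P=\J(A)$. Since $P$ has a definable wellorder, it has a countable elementary substructure including $\rg(\pi)\cup\{R,A\}$. The transitive collapse of this substructure is $(0,\Omega+1)$-iterable and inherits the other hypotheses. So we may assume $P$ is countable.

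Let $S,\bar R,\sigma$ be given by Theorem \ref{tm:reflection}. Then $\sigma\circ\pi:M\to\bar R$ is a near $m$-embedding. By Corollary \ref{cor:free}, $S$ is $(0,\Omega,\Omega+1)^*$-iterable. So its segment $\bar R$ is $(m,\Omega,\Omega+1)^*$-iterable. Pulling back along $\sigma\circ\pi$ gives the required strategy for $M$.
\end{proof}

\begin{cor}\label{cor:properties}
Let $M$ be as in Theorem \ref{tm:main}. Then $M$ is $(m,\Omega,\Omega+1)^*$-iterable in every $\Omega$-cc generic extension. If $\DC$ holds, then $M$ has an $(m,\Omega+1)$-strategy with the weak Dodd--Jensen property and strong hull condensation.
\end{cor}
\begin{proof}
The map $\sigma\circ\pi$ above is in $V$, and by Corollary \ref{cor:free}, $S$ remains iterable for stacks in the extension. This gives the first assertion. The second follows from Theorem \ref{tm:main}, the theorem of Neeman and Steel \cite{wdj}, and \cite[Theorem 4.47]{stacks}, as in \cite[Theorem 1.2]{stacks}.
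\end{proof}

\begin{cor}\label{cor:segments}
Let $P$ be $(0,\Omega+1)$-iterable. Suppose that $P$ is active, or has no largest cardinal, or models $\ZFC^-$. Then every countable $R\pins P$ is $(\om,\Omega,\Omega+1)^*$-iterable. If $P$ is countable and active, then so is $P^\pv$.
\end{cor}
\begin{proof}
For the first assertion it is enough to see that the admissible proper segments of $P$ are cofinal in $P$. This does not use iterability. If $\theta$ is infinite and $\theta^{+P}<\OR^P$, then $P|\theta^{+P}$ is passive and models $\ZFC^-$. This handles the case with no largest cardinal.

If $P$ is active, then $P^\pv$ is a segment of this kind of $\Ult(P,F^P)$. So in the other two cases $P^\pv\models\ZFC^-$. Let $\gamma<\OR^P$. By reflection there is $\alpha\in(\gamma,\OR^P)$ such that $(P|\alpha)^\pv$ is admissible. For the least such $\alpha$, $P|\alpha$ is passive, since otherwise we could reflect again inside it.

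Now let $P$ be countable and active, and let $U=\Ult_0(P,F^P)$. By \cite[Theorem 9.6]{stacks}, the last model of a finite tree on $P$ is normally $(\Omega+1)$-iterable, so $U$ is $(0,\Omega+1)$-iterable. As $U$ is active and $P^\pv\pins U$, the first assertion applies.
\end{proof}

\subsection{Uncountable premice}

\begin{cor}\label{cor:countable}
Let $P$ be a passive premouse which has no largest cardinal or models $\ZFC^-$. Suppose that $P$ is a proper class or $\cof(\OR^P)>\om$. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{e:normal} Every countable premouse with a $\Sigma_1$-elementary embedding into $P$ is $(0,\Omega+1)$-iterable.
\item\label{e:stacks} Every such premouse is $(0,\Omega,\Omega+1)^*$-iterable.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly \ref{e:stacks} implies \ref{e:normal}. Assume \ref{e:normal}, and let $\pi:M\to P$ be $\Sigma_1$-elementary with $M$ countable. The range of $\pi$ is bounded in $P$. So by the previous proof, there are admissible $R\pins A\pins P$ with $\rg(\pi)\sub R$. A $\Sigma_1$ statement passes upward from $M$ to $R$ and from $R$ to $P$, and then back to $M$. So $\pi:M\to R$ is a near $0$-embedding.

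Let $\tau:\bar P\to P$ be $\Sigma_1$-elementary, with $\bar P$ countable and $\rg(\pi)\cup\{R,A\}\sub\rg(\tau)$. By \ref{e:normal}, $\bar P$ is $(0,\Omega+1)$-iterable. Now apply Theorem \ref{tm:main} to $\bar P$, $\tau^{-1}(A)$, $\tau^{-1}(R)$ and $\tau^{-1}\circ\pi$.
\end{proof}

Finally, an uncountable segment becomes iterable for stacks once it is collapsed.

\begin{tm}\label{tm:uncountable}
Let $P$ be $(0,\Omega+1)$-iterable, and let $R\pins A\pins P$ with $A$ admissible. Suppose $\theta=\card(R)<\Omega$, and let $g\sub\Coll(\om,\theta)$ be $V$-generic. Then $R$ is $(\om,\Omega,\Omega+1)^*$-iterable in $V[g]$.
\end{tm}
\begin{proof}
The forcing is $\Omega$-cc. So by Corollary \ref{cor:free}, it is enough to find $S,\bar R,\sigma$ as in Theorem \ref{tm:reflection}, with $S$ Woodin-free and iterable in $V$, and with $\sigma\in V[g]$. Take $A$ least, and replace $\J(A)$ by the collapse $B$ of an elementary substructure of size $\theta$ which includes $R\cup\{R,A\}$. As before, we may assume $B$ has a least $\es$-Woodin cardinal $\delta$. The results of \S\ref{sec:low} apply to $B$. We make three changes to the proof of Theorem \ref{tm:reflection}.

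First, begin $\Xx_0$ with $\theta+1$ steps of the linear iteration by the least total measure and its images. This tree is low. It is also open, because at each limit stage there is only one cofinal branch, and the common part ends at the least measurable of the branch model. After these steps, all total extenders on the sequence have critical point above $\theta$.

Second, let $a\sub\theta$, with $a\in V$, code the elementary diagram of $R$. Continue $\Xx_0$ in $V$ with the $a$-genericity iteration for the extender algebra with $\theta$ generators. Fact \ref{fact:woodin} holds for this algebra, with the same proof. Define $\Xx$, $N$, $A'$ and $\delta'$ from $\Xx_0$ as before. The first two claims hold in $V$, and $a$ determines an $N$-generic $G\sub\BB$ with $G\in V$.

Third, use $\BB\times\Coll(\om,\theta)$ and $G\times g$ in place of $\BB$ and $G$. This filter is $N$-generic, and the product is $\delta'$-cc in $N$ because $\theta<\delta'$. From $a$ and $g$ we obtain a surjection $e:\om\to R$, and the associated real $x$ lies in $A'[G\times g]$. The forcing and a name for $x$ are definable over $A'$ from $\theta$. So Claim \ref{clm:cover} holds in $V[g]$, provided we take $\eta>\theta$. The rest of the proof is unchanged.
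\end{proof}

\end{document}
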